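\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\hdim}{\dim_{\mathrm H}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Newhouse phenomena in the trace map by rescaling]{Newhouse Phenomena in the Fibonacci Trace Map: A Proof by Rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yessen showed that the Fibonacci trace map has homoclinic tangencies at every small negative value of the Fricke--Vogt invariant, and that at generic such values it has a transitive set of Hausdorff dimension two accumulated by elliptic islands. We give a short proof. A linear magnification at a singular point of the Cayley cubic produces an explicit limit model, and the position, order and unfolding of the tangencies are read off from it.
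\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the \emph{Fibonacci trace map}
\[
T:\R^3\to\R^3,\qquad T(x,y,z)=(2xy-z,\,x,\,y).
\]
It records the action of the substitution $a\mapsto ab$, $b\mapsto a$ on half-traces of unimodular matrices, and so it occurs in the study of character varieties and of quasicrystals (see \cite{Can}). It preserves volume and the \emph{Fricke--Vogt invariant}
\begin{equation}\label{eq:I}
I=x^2+y^2+z^2-2xyz-1=(z-xy)^2-(1-x^2)(1-y^2).
\end{equation}
On a level $I=V>0$, the bounded orbits form a hyperbolic set \cite{Cas,DG,Can}. We are concerned with $-1<V\le0$, and with the restriction $T_V$ of $T$ to the invariant set
\[
\Sph_V=\{I=V\}\cap[-1,1]^3 .
\]
For $V<0$ this set is a smooth sphere. For $V=0$ it is the central part of the Cayley cubic and has four conic points. The map $T_0$ is a factor of a linear Anosov map of $\T^2=\R^2/(2\pi\Z)^2$. Indeed, if
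\[
A(\theta,\phi)=(\theta+\phi,\theta),\qquad F(\theta,\phi)=(\cos(\theta+\phi),\cos\theta,\cos\phi),
\]
then $F(\T^2)=\Sph_0$ and $T\circ F=F\circ A$.

\subsection{Statement of the main result}

Let $a_V,b_V$ be the continuations of two points of a hyperbolic set. Suppose that, in local coordinates depending smoothly on $V$, an arc of $W^s(a_V)$ and an arc of $W^u(b_V)$ are graphs of functions of a variable $c$, with difference $\psi(c,V)$. A point where $\psi=\partial_c\psi=0$ is a \emph{homoclinic tangency} of the hyperbolic set. It is \emph{quadratic} if $\partial_c^2\psi\ne0$ there, and it \emph{unfolds generically} if $\partial_V\psi\ne0$ there.

We give a new proof of the main theorem of \cite{Y}.

\begin{thm}[Yessen 2015]\label{thm:main}
There are $V_0\in(-1,0)$ and compact locally maximal hyperbolic sets $\Lambda_V\subset\Sph_V$ of $T_V$, $V\in(V_0,0)$, such that:
\begin{enumerate}
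\item If $V<V'$, then the continuation of $\Lambda_V$ to the parameter $V'$ lies in $\Lambda_{V'}$.
\item $\Lambda_V\to\Sph_0$ in the Hausdorff metric as $V\to0$.
\item $\hdim\Lambda_V\to2$ as $V\to0$.
\item For every $V\in(V_0,0)$, the set $\Lambda_V$ has a quadratic homoclinic tangency that unfolds generically.
\end{enumerate}
In addition, for all $V$ in a residual subset $\mathcal R$ of $(V_0,0)$:
\begin{enumerate}\setcounter{enumi}{4}
\item There are totally disconnected invariant hyperbolic sets $\Lambda_V=\Lambda_V^{(0)}\subseteq\Lambda_V^{(1)}\subseteq\cdots$ with $\hdim\Lambda_V^{(n)}\to2$.
\item The invariant set $\Omega_V=\overline{\bigcup_n\Lambda_V^{(n)}}$ is transitive, and $\hdim\Omega_V=2$.
\item Elliptic islands of $T_V$ accumulate at every point of $\Omega_V$.
\end{enumerate}
\end{thm}

\subsection{Comparison with earlier work}

Most of \cite{Y} is devoted to (4), that is, to the long passage of orbits near the conic point $P=(1,1,1)$. There the invariant manifolds of a curve of periodic points through $P$ are rectified, and curvature, speed of unfolding and distortion of thickness are each estimated along the passage, one iterate at a time.

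Here these estimates are replaced by a single limit. We start in the middle of a passage of length $2n$ and magnify by $\mu^n$, where $\mu$ is the largest eigenvalue of $DT(P)$. In suitable linear coordinates $(u,s,c)$, as $n\to\infty$, the level surfaces become the hyperboloids
\[
us=c^2+\kappa ,
\]
the stable curves become their sections $u=\mathrm{const}$, and the unstable curves become their sections $s=\mathrm{const}$. These two families are tangent along $c=0$. The tangencies are quadratic and unfold with $\kappa$. Since $T$ is a polynomial, convergence of derivatives follows from uniform convergence. We also do without thickness: one nested interval argument yields both the dimension estimate and the tangencies.

From \cite{Y} we keep the plan of continuing sets of orbits that avoid the conic points, the idea of looking for tangencies near $P$, and the deduction of (5)--(7) from Gorodetski's general theorem on conservative homoclinic bifurcations \cite{G}. That theorem and standard hyperbolic theory are the only substantial results we quote; no statement of \cite{Y} is used. Perturbation from the Cayley cubic was used earlier, for $V>0$, in \cite{DG}. The use of a curve of tangencies between two foliations is due to Newhouse \cite{N}. The limit in Lemma~\ref{lem:limit} is Poincar\'e's classical parametrization of a strong unstable manifold; see Hubbard \cite{H}. Lemma~\ref{lem:avoid} is a uniform version of the strategy that produces nondense orbits in Schmidt's game \cite{S,Da,Ts,Wu}; see also \cite{U}, and see \cite{Ya} for the relation of such games to thickness. We prove both lemmas in full.

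\section{Proof of Theorem \ref{thm:main}}

Put $\lambda=(1+\sqrt5)/2$. From now on we use on $\T^2$ the coordinates $(\xi,\eta)$ given by $\theta=\xi+\eta$, $\phi=\lambda^{-1}\xi-\lambda\eta$, and the norm $\max(|\xi|,|\eta|)$. Then
\begin{align*}
A(\xi,\eta)&=(\lambda\xi,-\lambda^{-1}\eta),\\
F(\xi,\eta)&=\bigl(\cos(\lambda\xi-\lambda^{-1}\eta),\ \cos(\xi+\eta),\ \cos(\lambda^{-1}\xi-\lambda\eta)\bigr).
\end{align*}
Let $Z=\{p\in\T^2:p=-p\}$; these four points are the preimages of the conic points. Distinct lifts to $\R^2$ of points of $Z$ are at distance at least $\pi/\sqrt5>1.4$. Write $Z_r$ for the open $r$-neighborhood of $Z$, and $\Upsilon_r$ for the compact set of points whose full $A$-orbit avoids $Z_r$. A \emph{horseshoe} will mean a compact, totally disconnected, locally maximal, topologically mixing hyperbolic set.

\subsection{Construction of large horseshoes on the torus}

Call a $C^1$ curve $(\xi,\eta):[1,2]\to\T^2$ \emph{horizontal} if $|\eta'|\le|\xi'|$ and $\frac15\le|\xi'|\le5$. Define \emph{vertical} curves by exchanging $\xi$ and $\eta$.

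Since $\lambda>3/2$, we can fix a $C^2$ neighborhood $\mathcal N$ of $A$ whose elements $g$ have the following properties. The maps $g^{\pm1}$ are uniformly bounded in $C^2$. The differential $Dg$ maps the cone $|\eta'|\le|\xi'|$ into itself, stretches its vectors by at least $3/2$, and at least halves differences of slopes. The same holds for $Dg^{-1}$ and the cone $|\xi'|\le|\eta'|$.

\begin{lem}\label{lem:avoid}
For every $\rho\in(0,1)$ there is $\epsilon>0$ with the following property. If $g\in\mathcal N$, $\gamma^+$ is horizontal and $\gamma^-$ is vertical, then the compact set
\[
C=\{t\in[1,2]:\ g^{k}\gamma^+(t)\notin Z_\epsilon\text{ and }g^{-k}\gamma^-(t)\notin Z_\epsilon\text{ for all }k\ge0\}
\]
has Hausdorff dimension greater than $\rho$. In particular, it is not empty.
\end{lem}

\begin{proof}
Let $\gamma$ range over the curves $g^k\gamma^+$ and $g^{-k}\gamma^-$, $k\ge0$, and let $\ell(\gamma,J)$ be the length of $\gamma$ over an interval $J$. There is $D\ge1$, depending only on $\mathcal N$, such that
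\begin{equation}\label{eq:dist}
\ell(\gamma,J)\le1\quad\Longrightarrow\quad\|\gamma'(t)\|\le D\|\gamma'(t')\|\ \text{ for all }t,t'\in J .
\end{equation}
This is the usual distortion bound. For $\gamma=g^k\gamma^+$ and $j\le k$, let $d_j$ be the distance between the points of $g^j\gamma^+$ at $t$ and $t'$, and let $\delta_j$ be the distance between its slopes there. Then $d_j\le(2/3)^{k-j}$, $\delta_0\le2$ and $\delta_{j+1}\le\delta_j/2+O(d_j)$, so $\sum_j(d_j+\delta_j)=O(1)$. The logarithm of the stretching factor of $Dg$ is a Lipschitz function of the point and the slope, and \eqref{eq:dist} follows. The case of $g^{-k}\gamma^-$ is symmetric.

Let $N$ be a large even integer and put $2\epsilon=(DN)^{-2}$. Say that $\gamma$ is \emph{active} on $J$ if $(DN)^{-1}\le\ell(\gamma,J)\le1$. Lengths grow by at least $3/2$ with each iterate, so only $O(\log N)$ curves are active on a given $J$. Cut $J$ into $N$ equal closed pieces. An active curve, lifted to $\R^2$, meets at most one of the open squares of side $2\epsilon$ that cover $Z_\epsilon$. By \eqref{eq:dist}, its dominant coordinate, which is monotone, changes by at least $2\epsilon$ over each piece. So it meets $Z_\epsilon$ over at most two pieces. For $N$ large we can therefore keep $N/2$ pieces over which no curve active on $J$ meets $Z_\epsilon$.

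Do this for $J_0=[1,2]$, then for each kept piece, and so on. The limit set has dimension $\log(N/2)/\log N$, which exceeds $\rho$ for $N$ large. To see that it lies in $C$, it suffices to check that, in any chain $J_0\supset J_1\supset\cdots$ of kept pieces, each $\gamma$ is active on some $J_i$. Take the first $i$ with $\ell(\gamma,J_i)\le1$. If $i=0$, then $\ell(\gamma,J_0)\ge1/5\ge(DN)^{-1}$. Otherwise choose $J_i\subset J\subset J_{i-1}$ with $\ell(\gamma,J)=1$; then \eqref{eq:dist} gives $\ell(\gamma,J_i)\ge(DN)^{-1}$.
\end{proof}

Apply the lemma to $g=A$, $\gamma^+(t)=(t,0)$ and $\gamma^-(t)=(0,t)$. For $(t,t')\in C\times C$ and $k\ge0$, the points $A^k(t,t')$ and $A^{-k}(t,t')$ lie within $2\lambda^{-k}$ of $A^k(t,0)$ and $A^{-k}(0,t')$ respectively. So all but finitely many iterates of the compact set $C\times C$ avoid $Z_{\epsilon/2}$. The others avoid $Z$, because $-\pi<\phi<0$ on $[1,2]^2$. Hence $C\times C\subset\Upsilon_r$ for some $r>0$. Since $\hdim(C\times C)\ge2\hdim C$, we get
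\begin{equation}\label{eq:dim}
\lim_{r\to0}\hdim\Upsilon_r=2 .
\end{equation}

\begin{lem}\label{lem:horse}
Every compact $A$-invariant set $X\subset\T^2\setminus Z$ lies in a horseshoe $K\subset\T^2\setminus Z$ with $K=-K$.
\end{lem}

\begin{proof}
We may assume that $X=-X$ and that $X$ contains a periodic point $q$. Put $2\delta=\dist(X,Z)$. Choose segments $\Sigma^s\subset W^s(q)$ and $\Sigma^u\subset W^u(q)$, centered at $q$, so long that $\Sigma^s$ meets every unstable segment of length $\delta$ and $\Sigma^u$ meets every stable one. Given $x\in X$ and an even multiple $n$ of the period of $q$, choose $|a|,|b|\le\delta$ with
\[
A^nx+(a,0)\in\Sigma^s,\qquad A^{-n}x+(0,b)\in\Sigma^u,
\]
and put $y=x+\lambda^{-n}(a,b)$. Then $\dist(A^ky,A^kx)\le\delta$ for $|k|\le n$. Moreover, $A^ny$ and $A^{-n}y$ lie in $\Sigma^s$ and $\Sigma^u$, lengthened by $\delta$ at both ends. The forward images of the first lengthened segment and the backward images of the second form a compact set disjoint from $Z$. Letting $n\to\infty$, we find $r>0$ such that every point of $X$ is a limit of points of $\Upsilon_r\cap W^s(q)\cap W^u(q)$.

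The lines $W^s(0)$ and $W^u(0)$ are dense. Let $U\subset Z_r$ be a union of four open rectangles centered at the points of $Z$, with sides on these lines. The compact set $Y=-Y$ of points whose orbits avoid $U$ misses both lines. Hence $Y$ is totally disconnected. It is also the maximal invariant set in $\T^2\setminus\overline U$, so it is locally maximal. By the spectral decomposition of $A|_Y$ \cite[\S18.3]{KH},
\[
K=\overline{Y\cap W^s(q)\cap W^u(q)}
\]
is one of finitely many disjoint locally maximal pieces, each mixing under the first power of $A$ that preserves it. We showed that $K\supset X$. Thus the pieces $AK$ and $-K$ meet $K$, and so they equal $K$.
\end{proof}

Let $\epsilon_0$ be the number given by Lemma~\ref{lem:avoid} for $\rho=1/2$. By Lemma~\ref{lem:horse} we can fix horseshoes
\[
K_1\subset K_2\subset\cdots\subset\T^2\setminus Z,\qquad K_j=-K_j\supset\Upsilon_{\epsilon_0/(2j)} .
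\]
By \eqref{eq:dim}, $\hdim K_j\to2$. Every periodic orbit outside $Z$ lies in some $K_j$, so $K_j\to\T^2$ in the Hausdorff metric.

\subsection{Proof of Theorem \ref{thm:main}, (1), (2), and (3)}\label{sec:123}

Outside $Z$, at least two of $\sin(\theta+\phi)$, $\sin\theta$, $\sin\phi$ are nonzero. Hence $F$ is an immersion there, and $\nabla I\ne0$ on its image. Also, $F$ identifies only $p$ and $-p$. Let $F_V$ be $F$ followed by the time-$V$ map of the vector field $\nabla I/|\nabla I|^2$. On a neighborhood of $(\T^2\setminus Z)\times\{0\}$, the map $(p,V)\mapsto F_V(p)$ is a local diffeomorphism into $\R^3$. It satisfies $I\circ F_V=V$ and identifies only $(p,V)$ and $(-p,V)$. For small $V<0$ its values lie in $\Sph_V$: by \eqref{eq:I} and symmetry, if $I<0$ and one coordinate is in $(-1,1)$, then all three are.

Fix a small $r>0$. For $p\notin Z_{r/2}$ and $|V|$ small, we have $TF_V(p)=F_V(Ap+\zeta_V(p))$ for a unique small vector $\zeta_V(p)$. This vector is smooth in $(p,V)$, odd in $p$, and zero for $V=0$. Multiplying it by an even cutoff function, we obtain a smooth family of odd diffeomorphisms $g_V$ of $\T^2$ with
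\begin{equation}\label{eq:lift}
g_0=A,\qquad T\circ F_V=F_V\circ g_V\quad\text{on }\T^2\setminus Z_r .
\end{equation}
For $V$ in a small closed interval about $0$ the maps $g_V$ are Anosov, and the following standard facts hold, as they do for any smooth family through $A$.

\begin{itemize}
\item[(H1)] There are homeomorphisms $h_V$, continuous in $V$, with $h_0=\mathrm{id}$ and $g_Vh_V=h_VA$. The point $h_V(x)$ is the only one whose $g_V$-orbit stays close to the $A$-orbit of $x$ \cite[\S18.2]{KH}. If $K$ is a horseshoe of $A$, then $\hdim h_V(K)\to\hdim K$ as $V\to0$ \cite{PV}.
\item[(H2)] The stable and unstable bundles of $g_V$ are the kernels of forms $\alpha_V=d\xi-\nu^s_V\,d\eta$ and $\beta_V=d\eta-\nu^u_V\,d\xi$. The functions $\nu_V^s,\nu_V^u$ are $C^1$ on $\T^2$, with $C^1$ norms bounded uniformly in $V$ (\cite[\S6]{HP}, \cite[Appendix 1]{PT}).
\item[(H3)] The local stable and unstable manifolds of $h_V(x)$ are graphs $\xi=\varphi^s_x(\eta,V)$ and $\eta=\varphi^u_x(\xi,V)$. These functions of two variables are smooth and depend continuously on $x$ in the $C^2$ topology (\cite{HPS}; see also \cite{B}). In particular, their first and second derivatives are bounded uniformly in $x$.
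\end{itemize}

Given $j$, take $r$ with $K_j\cap\overline{Z_r}=\emptyset$, and for small $V<0$ put
\[
\Lambda_{j,V}=F_V(h_V(K_j))\subset\Sph_V .
\]
By the uniqueness in (H1), $h_V$ is odd, and for small $V$ its restriction to $K_j$ does not depend on the cutoff. By \eqref{eq:lift}, $\Lambda_{j,V}$ is a horseshoe of $T_V$. It is locally maximal because an orbit that stays near it lifts to a $g_V$-orbit that stays near $h_V(K_j)$. For fixed $j$, these sets are continuations of one another.

Choose $v_1<v_2<\cdots$ tending to $0$ so that, for $V\in[v_j,0)$, the sets $\Lambda_{1,V}\subset\dots\subset\Lambda_{j,V}$ are defined and nested, $\hdim\Lambda_{j,V}\ge\hdim K_j-1/j$, and $\Lambda_{j,V}$ is within $1/j$ of $F(K_j)$ in the Hausdorff metric. Set
\[
\Lambda_V=\Lambda_{j,V}\quad\text{for }V\in[v_j,v_{j+1}).
\]
Then (1), (2) and (3) hold.

\subsection{Proof of Theorem \ref{thm:main}, (4)}\label{sec:4}

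We find the tangencies in the smallest horseshoe $\Lambda_{1,V}$. Throughout this section, $g_V$ is the family \eqref{eq:lift} for one fixed $r<\epsilon_0/2$ with $K_1\cap\overline{Z_r}=\emptyset$. We first compute the passage near $P$. We then show that the tangencies it can create are quadratic and unfold generically, and finally that they occur for every small $V<0$.

\subsubsection{Rescaling at the conic point}

Put $\mu=\lambda^2$, so that $\mu+\mu^{-1}=3$. The map $L=DT(P)$ is $(x,y,z)\mapsto(2x+2y-z,x,y)$. It has eigenvalues $\mu$, $\mu^{-1}$, $-1$, with eigenvectors
\[
e_+=-\tfrac12(\mu,1,\mu^{-1}),\qquad e_-=-\tfrac12(\mu^{-1},1,\mu),\qquad e_0=(1,-1,1).
\]
Write $w=ue_++se_-+ce_0$ and $\|w\|=\max(|u|,|s|,|c|)$. Expanding \eqref{eq:I} at $P$ gives
\begin{equation}\label{eq:Q}
I(P+w)=5(c^2-us)+\text{a cubic form in }w .
\end{equation}

\begin{lem}\label{lem:limit}
As $n\to\infty$,
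\[
T^{n}(P+\mu^{-n}w)\to F(\sqrt u,0),\qquad T^{-n}(P+\mu^{-n}w)\to F(0,\sqrt s),
\]
uniformly with all derivatives on bounded subsets of $\C^3$.
\end{lem}

The limits are entire functions, since the cosine is even.

\begin{proof}
Let $G_n(w)=T^n(P+\mu^{-n}w)$. As $T$ is quadratic, there is $M>0$ with $\|T(P+w)-P\|\le\mu\|w\|+M\|w\|^2$ for all $w$. Since $\mu>2$, we have $1+\mu a+a^2\le(1+a)^\mu$ for $a\ge0$, and so
\[
1+M\|T(P+w)-P\|\le(1+M\|w\|)^{\mu}.
\]
Iterating,
\[
1+M\|G_n(w)-P\|\le(1+M\mu^{-n}\|w\|)^{\mu^n}\le e^{M\|w\|}.
\]
By Cauchy's estimates, the maps $G_n$ are uniformly Lipschitz on each ball.

The function $\Psi(u)=F(\sqrt u,0)$ satisfies $T\Psi(u)=\Psi(\mu u)$ and $\Psi(u)=P+ue_++O(u^2)$. Hence, for fixed $k$ and bounded $w$, as $n\to\infty$,
\[
\Psi(u)=G_n\bigl(ue_++O(\mu^{-n})\bigr),\qquad G_{n+k}(w)=G_n\bigl(\mu^{-k}L^kw+O(\mu^{-n})\bigr).
\]
Now $\|\mu^{-k}L^kw-ue_+\|\le\mu^{-k}\|w\|$. So on each ball, $\limsup_n\sup_w\|G_n(w)-\Psi(u)\|$ is at most a constant times $\mu^{-k}$ for every $k$, and is therefore zero. Derivatives converge by Cauchy's estimates.

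The second limit follows from the first. Indeed, $(x,y,z)\mapsto(z,y,x)$ conjugates $T$ to $T^{-1}$, fixes $P$ and $e_0$, exchanges $e_+$ and $e_-$, and sends $F(\xi,0)$ to $F(0,\xi)$.
\end{proof}

Let $B=[1,2]\times[-1,1]\times[1,7]$, with coordinates $(t,c,\kappa)$. For the rest of Section~\ref{sec:4} the parameter is
\[
V=-5\kappa\mu^{-2n}.
\]
Since $\mu^2<7$, for any $n_0$ the values with $n\ge n_0$ and $1<\kappa<7$ fill the interval $(-35\mu^{-2n_0},0)$. It is therefore enough to treat large $n$, uniformly in $\kappa$.

\begin{prop}\label{prop:pass}
For large $n$ there are smooth maps $\Phi_n^\pm=(\xi_n^\pm,\eta_n^\pm)$ from a neighborhood of $B$ to $\T^2\setminus Z$, which are embeddings for each fixed $\kappa$, such that
\begin{equation}\label{eq:pass}
T^{2n}\circ F_V\circ\Phi_n^-=F_V\circ\Phi_n^+
\end{equation}
and, in $C^2(B)$ as $n\to\infty$,
\begin{equation}\label{eq:model}
\Phi_n^+\to(t,\,0),\qquad\Phi_n^-\to\Bigl(0,\ \frac{\sqrt{c^2+\kappa}}{t}\Bigr).
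\end{equation}
\end{prop}

\begin{proof}
Put $u=t^2$. By \eqref{eq:Q}, the equation $I(P+\mu^{-n}w)=V$ reads $t^2s=c^2+\kappa$, up to $\mu^{-n}$ times a fixed polynomial. By the implicit function theorem it has a solution $s_n(t,c,\kappa)$ that tends to $(c^2+\kappa)/t^2$ with all derivatives near $B$. For fixed $\kappa$, the map
\[
\chi_n=P+\mu^{-n}(t^2e_++s_ne_-+ce_0)
\]
is an embedding into $\{I=V\}$. By Lemma~\ref{lem:limit},
\[
T^n\chi_n\to F(t,0),\qquad T^{-n}\chi_n\to F\bigl(0,\sqrt{c^2+\kappa}/t\bigr)
\]
with all derivatives. The axes have irrational slope, so each of the segments $[1,2]\times\{0\}$ and $\{0\}\times[\frac12,3]$ is embedded in $\T^2$ and disjoint from its negative. Thus $(p,V)\mapsto F_V(p)$ is a diffeomorphism onto an open subset of $\R^3$ when $p$ is restricted to a neighborhood of either segment and $V$ is small. Composing with its inverse, we define $\Phi_n^\pm$ by $F_V\circ\Phi_n^\pm=T^{\pm n}\chi_n$.
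\end{proof}

\subsubsection{Order and generic unfolding of tangencies}

Fix $b=(t_*,c_*,\kappa_*)\in B$, with corresponding parameter $V_*$, and put $x^\pm=h_{V_*}^{-1}(\Phi_n^\pm(b))$. For $\kappa$ near $\kappa_*$, define two curves near $(t_*,c_*)$ in the $(t,c)$-plane. The curve $\Gamma^+_\kappa$ is the preimage under $\Phi_n^+(\cdot,\cdot,\kappa)$ of the local stable manifold of $h_V(x^+)$. The curve $\Gamma_\kappa^-$ is the preimage under $\Phi_n^-(\cdot,\cdot,\kappa)$ of the local unstable manifold of $h_V(x^-)$. For $\kappa=\kappa_*$ both pass through $(t_*,c_*)$. We call $b$ a \emph{contact point} if they are tangent there.

\begin{lem}\label{lem:generic}
For large $n$, the tangency at every contact point is quadratic and unfolds generically.
\end{lem}

\begin{proof}
By (H3), the two curves have the equations
\[
\xi_n^+-\varphi^s_{x^+}(\eta_n^+,V)=0,\qquad\eta_n^--\varphi^u_{x^-}(\xi_n^-,V)=0 .
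\]
The arguments $\eta_n^+$, $\xi_n^-$ and $V$ tend to zero in $C^2(B)$. By (H3) and \eqref{eq:model}, the first and second derivatives of the left-hand sides at $b$ therefore differ by $o(1)$ from those of $t$ and of $\sqrt{c^2+\kappa}/t$, uniformly in $b$. Solving for $t$, we find that $\Gamma_\kappa^\pm$ are graphs $t=\tau^\pm(c,\kappa)$. Their first and second derivatives at $(c_*,\kappa_*)$ differ by $o(1)$ from those of
\[
t_*\qquad\text{and}\qquad t_*\sqrt{\frac{c^2+\kappa}{c_*^2+\kappa_*}}
\]
respectively. So at that point $\psi=\tau^--\tau^+$ satisfies
\[
\partial_c^2\psi=\frac{t_*\kappa_*}{(c_*^2+\kappa_*)^2}+o(1)>0,\qquad
\partial_\kappa\psi=\frac{t_*}{2(c_*^2+\kappa_*)}+o(1)>0 .
\]
Since $V$ is a nonzero multiple of $\kappa$, the lemma follows.
\end{proof}

\subsubsection{Existence of tangencies}

Fix $\kappa=\kappa_*\in(1,7)$. All limits below are uniform in $\kappa_*$. Take $n$ so large that, for all $\kappa\in[1,7]$, we have $V>v_1$, $g_V\in\mathcal N$, and $h_V$ is within $\epsilon_0/8$ of the identity.

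\medskip\noindent\emph{Step (1): the contact points form a curve.}
By (H2), the contact points are the zeros of the function $E_n(t,c)$ defined by
\[
(\Phi_n^+)^*\alpha_V\wedge(\Phi_n^-)^*\beta_V=E_n\,dt\wedge dc .
\]
By (H2) and \eqref{eq:model}, the two factors converge in $C^1$ to $dt$ and to $d(\sqrt{c^2+\kappa}/t)$. Hence
\[
E_n\to\frac{c}{t\sqrt{c^2+\kappa}}\qquad\text{in }C^1 .
\]
The limit vanishes exactly on $c=0$ and has positive derivative in $c$. So for large $n$ the contact points form a graph $c=c_n(t)$, $t\in[1,2]$, and $c_n\to0$ in $C^1$.

\medskip\noindent\emph{Step (2): one contact point stays away from $Z$.}
The curves
\[
\gamma^\pm(t)=\Phi_n^\pm(t,c_n(t),\kappa_*)
\]
converge in $C^1$ to $(t,0)$ and to $(0,\sqrt{\kappa_*}/t)$, whose speeds lie in $[\frac14,\sqrt7]$. For large $n$, then, $\gamma^+$ is horizontal and $\gamma^-$ is vertical. Lemma~\ref{lem:avoid} provides a contact point $b=(t_*,c_n(t_*),\kappa_*)$ with
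\begin{equation}\label{eq:good}
g_{V_*}^{k}\Phi_n^+(b)\notin Z_{\epsilon_0},\qquad g_{V_*}^{-k}\Phi_n^-(b)\notin Z_{\epsilon_0}\qquad\text{for all }k\ge0 .
\end{equation}

\medskip\noindent\emph{Step (3): this contact point is a tangency of $\Lambda_{1,V_*}$.}
By \eqref{eq:good}, the forward $A$-orbit of $x^+$ avoids $Z_{7\epsilon_0/8}$. Its $\omega$-limit set therefore lies in $\Upsilon_{\epsilon_0/2}\subset K_1$. Since $K_1$ is locally maximal, the shadowing lemma gives $y^+\in K_1$ with $x^+\in W^s(y^+)$.

For $V$ near $V_*$, the forward $g_V$-orbit of $h_V(x^+)$ avoids $Z_{3\epsilon_0/4}$. So the forward images of a short stable arc through $h_V(x^+)$ avoid $Z_r$. By \eqref{eq:lift}, $F_V$ maps this arc into the $T_V$-stable manifold of $y_V^+=F_Vh_V(y^+)\in\Lambda_{1,V}$. In the same way, there is $y^-\in K_1$ such that $F_V$ maps a short unstable arc through $h_V(x^-)$ into the $T_V$-unstable manifold of $y_V^-=F_Vh_V(y^-)$.

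By \eqref{eq:pass}, the chart $F_V\circ\Phi_n^+$ of $\Sph_V$ now sends
\[
\Gamma_\kappa^+\ \text{ into }\ W^s(y_V^+),\qquad\Gamma_\kappa^-\ \text{ into }\ W^u(T^{2n}y_V^-).
\]
Thus $\Lambda_{1,V_*}\subset\Lambda_{V_*}$ has a homoclinic tangency. By Lemma~\ref{lem:generic}, it is quadratic and unfolds generically. This proves (4), with $V_0=-35\mu^{-2n_0}$ for a large $n_0$.

\subsection{Proof of Theorem \ref{thm:main}, (5), (6), and (7)}

The \emph{homoclinic class} $H(q,f)$ of a saddle $q$ is the closure of its transverse homoclinic points. It is invariant and transitive, and it contains every basic set (transitive locally maximal hyperbolic set) that contains $q$. As in \cite{Y}, we use the following part of \cite[Theorem 4]{G}, which builds on Duarte's work \cite{Du}.

\begin{thm}[Gorodetski 2012]\label{thm:G}
Let $f_a$ be a smooth family of $C^\infty$ area-preserving diffeomorphisms of a compact surface. Suppose that it generically unfolds, at $a=a_*$, a quadratic homoclinic tangency of a hyperbolic fixed point $q_a$. For every $\delta>0$ there is an open set $\mathcal U$ of parameters, with $a_*\in\overline{\mathcal U}$, such that:
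\begin{itemize}
\item[(i)] for every $a\in\mathcal U$, the point $q_a$ lies in a basic set of $f_a$ of Hausdorff dimension greater than $2-\delta$;
\item[(ii)] for $a$ in a residual subset of $\mathcal U$, the class $H(q_a,f_a)$ is accumulated by generic elliptic periodic points.
\end{itemize}
\end{thm}

Take a periodic point $q\in K_1$, let $m$ be twice its period, and put $q_V=F_Vh_V(q)$ and $f_V=T_V^m$. Since $\det DT=-1$, the map $f_V$ preserves the area form $dx\wedge dy\wedge dz/dI$ on $\Sph_V$. After normalizing the total area, Moser's theorem on volume forms lets us regard $f_V$ as a smooth family of area-preserving maps of one sphere.

We claim that Theorem~\ref{thm:G} applies to $q_V$ at a dense set of parameters in $(V_0,0)$. Let $V_*$ be any parameter in this interval. The tangency found in Section~\ref{sec:4} is a nondegenerate zero of the map $(c,V)\mapsto(\psi,\partial_c\psi)$, whose Jacobian there is $-\partial_V\psi\,\partial_c^2\psi$. Since $K_1$ is mixing, $y^+$ and $A^{2n}y^-$ are limits of points of $K_1\cap W^s(q)\cap W^u(q)$. The two tangent arcs are images of local invariant manifolds under fixed iterates of $T$. By (H3), replacing $y^+$ and $A^{2n}y^-$ by such nearby points changes $\psi$ by an arbitrarily $C^2$-small amount. The nondegenerate zero persists. It gives a generically unfolding quadratic tangency of $W^s(q_V)$ and $W^u(q_V)$ at a parameter arbitrarily close to $V_*$, which proves the claim.

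Apply Theorem~\ref{thm:G} with $\delta=1/k$ at a countable dense set of these parameters. The union of the sets $\mathcal U$ is open and dense in $(V_0,0)$, so the union $\mathcal R_k$ of their residual subsets is residual. Put $\mathcal R=\bigcap_k\mathcal R_k$.

Let $V\in\mathcal R$ and $H=H(q_V,f_V)$. For each $k$ there is a basic set $\Delta_k\subset H$ of $f_V$ with $\hdim\Delta_k>2-1/k$. It is totally disconnected. Otherwise, by local product structure, it would contain a stable or unstable arc and so be a repeller or an attractor. Preservation of area would then make it the whole sphere, which carries no continuous line field.

As $\Lambda_V$ is mixing, it is a basic set of $f_V$, and it contains both $q_V$ and $Tq_V$. Hence $\Lambda_V\subset H$ and $T(H)=H(Tq_V,f_V)=H$. Choose transverse homoclinic points $z_1,z_2,\dots$ of $q_V$ that are dense in $H$, and set
\[
\Lambda_V^{(n)}=\Lambda_V\cup\bigcup_{1\le k\le n}\ \bigcup_{i\in\Z}T^i\bigl(\Delta_k\cup\{z_k\}\bigr).
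\]
The closure of a transverse homoclinic orbit is a countable hyperbolic set. So $\Lambda_V^{(n)}$ is a finite union of compact, invariant, totally disconnected hyperbolic sets, and it has the same properties. For $n\ge1$ its dimension exceeds $2-1/n$. This proves (5).

By construction $\Omega_V=H$, which gives (6). Finally, by Moser's twist theorem a generic elliptic point is surrounded by arbitrarily small invariant circles, so (7) follows from Theorem~\ref{thm:G}(ii). \qed

\end{document}
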